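# Elastic ribbons beyond the narrow regime: Γ-limits of three-dimensional elasticity at and above the critical width

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a ribbon of thickness $h$ and width $w$, the simultaneous Γ-limit of three-dimensional elasticity has been known only when $w^2\ll h$. We find it, in the bending scaling, when $w^2/h\to\lambda\in(0,\infty]$. For finite $\lambda$ we treat every smooth reference metric. For $\lambda=\infty$ we treat flat and negatively curved mid-surfaces at every rate, and arbitrary mid-surfaces when $h\gg w^{5/2}$. For isotropic Euclidean ribbons the limit is explicit. It is the convex envelope of the Audoly–Neukirch energy when $\lambda<\infty$, and the corrected Sadowsky functional when $\lambda=\infty$.

## 1. Introduction

### Setting

Let $I=(-\frac12,\frac12)$ and $\Omega_h=(0,L)\times wI\times hI$. All limits are taken along a sequence $(w,h)\to(0,0)$ with
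$$w^2/h\to\lambda\in(0,\infty].$$
As in [MM], the reference metric $g$ is smooth near the closed midline and is written in Fermi coordinates:
$$g=\begin{pmatrix}a-2x_3B&0\\0&1\end{pmatrix}+O(x_3^2),\qquad a=\begin{pmatrix}\varrho^2&0\\0&1\end{pmatrix},\qquad \varrho=1-k(x_1)x_2-\tfrac12K(x_1)x_2^2+O(x_2^3).$$
Here $k$ is the geodesic curvature of the midline and $K$ is the Gauss curvature along it. The symmetric matrix $B(x_1,x_2)$ is the natural curvature, and we write $B(x_1)=B(x_1,0)$. Put $P=g^{1/2}$ and
$$E_h(y)=\frac1{wh^3}\int_{\Omega_h}W(\nabla y\,P^{-1})\,dx,\qquad y\in H^1(\Omega_h;\mathbb R^3).$$
We omit the volume factor, which tends uniformly to $1$. The Borel function $W$, with values in $[0,\infty]$, is frame indifferent and satisfies
$$W\ge c\operatorname{dist}^2(\cdot,SO(3)),\qquad W(\mathrm{Id}+G)=Q_3(G)+o(|G|^2)$$
for a quadratic form $Q_3$, which then depends only on $\operatorname{sym}G$.

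For a symmetric $2\times2$ matrix $M$, let $M^*$ be its $3\times 3$ extension by zeros. Set
$$Q(M)=\min_{d\in\mathbb R^3}Q_3(M^*+d\otimes e_3),\qquad q=Q/12 .$$
The minimizer $d=\mathcal D(M)$ is linear in $M$.

We write $y_h\to R$ if the mean of $|\nabla y_h-R(x_1)|^2$ over $\Omega_h$ tends to zero. Let $\mathcal A$ be the set of $R\in H^1((0,L);SO(3))$ with
$$R^TR'=\begin{pmatrix}0&-k&-\kappa\\ k&0&-\tau\\ \kappa&\tau&0\end{pmatrix}\tag{1}$$
for some $m_R=(\kappa,\tau)\in L^2$.

### Previous results

For $w^2\ll h$ the Γ-limit is a quadratic rod energy. Freddi, Mora and Paroni [FMP] proved this for Euclidean ribbons. Maor and Mora [MM] and Shalev [Sh] treated prestrained ribbons in the same regime.

For wide ribbons only the iterated limit, first $h\to0$ and then $w\to0$, was known, and only for flat mid-surfaces [FHMP1, FHMP2, MM, Sh]. It is the corrected Sadowsky functional of Freddi, Hornung, Mora and Paroni. At $h\sim w^2$, where shape transitions are observed, there are formal models [GB, GSD, AN].

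Maor and Mora pose the double limit $h\ll w^2$ as a problem that is "open even for Euclidean ribbons". They also ask about non-flat mid-surfaces. Shalev (2026) records the whole range $w^2\gtrsim h$ as open.

### New results

Let $T\in\mathbb N$ and $S_T=(0,T)\times I$. For $u\in H^1(S_T;\mathbb R^2)$, $v\in H^2(S_T)$ and $s\in[0,L]$, put
$$\varepsilon(u,v)=\operatorname{sym}\nabla u+\tfrac12\nabla v\otimes\nabla v,\qquad m(v)=\frac1T\int_{S_T}\partial_1\nabla v .$$
For $\lambda<\infty$ define
$$\mathcal E_T^s(u,v)=\frac1T\int_{S_T}\lambda^2Q\big(\varepsilon(u,v)+\tfrac12K(s)\xi_2^2\,e_1\otimes e_1\big)+q\big(\nabla^2v-B(s)\big)\,d\xi,$$
$$f_\lambda(s,m)=\lim_{T\to\infty}\ \inf\{\mathcal E^s_T(u,v):m(v)=m\}.\tag{2}$$
With $\alpha_\pm=\min\{q(N):\det N=\mp1\}$, and $M,N$ ranging over symmetric matrices, define
$$f_\infty(s,m)=\min_{Me_1=m}\Big\{q(M-B(s))+\alpha_+(\det M-K(s))^++\alpha_-(\det M-K(s))^-\Big\}.\tag{3}$$
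Set $\mathcal F_\lambda(R)=\int_0^Lf_\lambda(x_1,m_R(x_1))\,dx_1$.

**Theorem 1.** Let $\lambda\in(0,\infty]$.

1. If $E_h(y_h)\le C$, then a subsequence of $y_h$ converges to some $R\in\mathcal A$.
2. If $y_h\to R\in\mathcal A$, then $\liminf E_h(y_h)\ge\mathcal F_\lambda(R)$.
3. Every $R\in\mathcal A$ is the limit of a sequence with $E_h(y_h)\to\mathcal F_\lambda(R)$, provided one of the following holds:
   - (A) $h/w^{5/2}\to\infty$, which is automatic if $\lambda<\infty$;
   - (B) the metric $a$ is flat;
   - (C) $K<0$ on $[0,L]$.

Together with the narrow case, this gives the bending Γ-limit of Euclidean ribbons at every aspect ratio.

Formula (2) is a nonconvex problem on arbitrarily long strips. For isotropic materials we solve it exactly.

**Theorem 2.** Let $K=0$, $B=0$, $\lambda<\infty$, and $q(M)=|M|^2+2\nu\det M$ with $0\le\nu\le\frac12$. With $b=(3(1-\nu^2)\lambda^2\kappa^2)^{1/4}$, put
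$$F_\lambda(\kappa,\tau)=(1-\nu^2)\kappa^2+2(1-\nu)\tau^2+\frac{(\nu\kappa^2+\tau^2)^2}{\kappa^2}\Big(1-\frac2b\,\frac{\cosh b-\cos b}{\sinh b+\sin b}\Big),$$
extended continuously to $\kappa=0$. Then $f_\lambda$ is the convex envelope of $F_\lambda$, and
$$f_\lambda(\kappa,\tau)=\min_{\kappa'\ge|\kappa|}F_\lambda(\kappa',\tau).$$

Up to normalization, $F_\lambda$ is the energy that Audoly and Neukirch [AN] computed from states with strain independent of $x_1$. Theorem 2 says that no wrinkled or faceted state beats a mixture of two such states. For the same material, (3) is the corrected Sadowsky density: $(\kappa^2+\tau^2)^2/\kappa^2$ if $|\kappa|>|\tau|$, and $4\tau^2$ otherwise.

We also obtain the exact location of the helicoid-to-spiral transition.

**Corollary 3.** In Theorem 2, replace $B=0$ by a natural twist $B=\tau_0(e_1\otimes e_2+e_2\otimes e_1)$. Let $c_*>0$ solve $\frac{128}{315}c^2-\frac{16}{15}\nu c=1-\nu^2$, and put
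$$\lambda_*=\Big(\frac{32c_*}{1-\nu^2}\Big)^{1/2}\Big(1+\frac{8c_*}{15(1-\nu)}\Big).$$
If $\lambda|\tau_0|<\lambda_*$, then $f_\lambda$ has a unique minimizer, and it has $\kappa=0$. If $\lambda|\tau_0|>\lambda_*$, the minimizers contain a segment $[-\kappa_*,\kappa_*]\times\{\tau\}$ with $\kappa_*>0$.

We do not determine the limit when (A), (B) and (C) all fail. Some hypothesis is necessary:

**Proposition 4.** If $K>0$ on $[0,L]$, there is a function $h_0(w)>0$ with the following property. When $h\le h_0(w)$, every limit of a bounded-energy sequence has $\kappa\ge0$ a.e. or $\kappa\le0$ a.e.

### Method

Our approach is in the spirit of Velčić's non-periodic homogenization of von Kármán plates [V]. One does not try to identify the correctors. One fixes the macroscopic strain, defines the density by an asymptotic minimization over all relaxation fields, and localizes by cutting off these fields in Kirchhoff–Love variables.

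When $h\sim w^2$, a piece of ribbon of length $Tw$, magnified by $1/w$, is a von Kármán plate. This leads to (2). In [V] the quadratic term of the relaxation field vanishes by compactness. Here it survives, and it produces the transition. Theorem 2 needs one further ingredient, the stability inequality of Section 6.

### Standard facts

Write $\operatorname{cc}e=\partial_{22}e_{11}+\partial_{11}e_{22}-2\partial_{12}e_{12}$.

- **Rigidity** [FJM]. On a box, $\min_{R\in SO(3)}\int|\nabla y-R|^2\le C\int\operatorname{dist}^2(\nabla y,SO(3))$. The constant depends only on a bound for the ratios of the sides.
- **Saint-Venant's theorem.** A symmetric $L^2$ field $e$ on a rectangle equals $\operatorname{sym}\nabla u$ for some $u\in H^1$ if and only if $\operatorname{cc}e=0$.
- For $v\in H^2$ one has $\operatorname{cc}(\frac12\nabla v\otimes\nabla v)=-\det\nabla^2v$.

## 2. The densities

The first lemma extends an argument of [FHMP2] to $K\neq0$.

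**Lemma 5.** The number $f_\infty(s,m)$ is the minimum of $\int q(M-B(s))\,d\mu$ over probability measures $\mu$ on $\{\det M=K(s)\}$ with $\int Me_1\,d\mu=m$. It is attained by a measure with at most two atoms. The function $f_\infty$ is continuous, convex in $m$, and at most $C(1+|m|^2)$.

*Proof.* Let $\bar M$ be the barycentre of $\mu$ and $N=M-\bar M$. Then
$$\int q(M-B)\,d\mu=q(\bar M-B)+\int q(N)\,d\mu,\qquad\int\det N\,d\mu=K-\det\bar M .$$
Since $q(N)\ge\mp\alpha_\pm\det N$, the integral is at least (3).

Conversely, let $\bar M$ be optimal in (3). If $\det\bar M=K$, take a Dirac mass. If $\pm(\det\bar M-K)>0$, let $N$ attain $\alpha_\pm$. The equation $\det(\bar M+\sigma N)=K$ has two roots, with product $-|\det\bar M-K|$. The mean-zero probability measure on these roots has variance $|\det\bar M-K|$, which gives equality.

Convexity follows from this description. Continuity and growth follow from (3). ∎

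Call $(u,v)$ *capped* if $\varepsilon(u,v)$ and $\nabla^2v$ vanish near both short sides of $S_T$.

**Lemma 6.** Let $\lambda<\infty$.

1. The limit (2) exists. It is the infimum of $\mathcal E_T^s$ over all $T$ and all smooth capped pairs with $m(v)=m$.
2. The function $f_\lambda$ is continuous, convex in $m$, and satisfies $0\le f_\lambda\le f_\infty$.
3. Given $\Lambda,\delta>0$, for all large $T$ and all $s,u,v$, the bound $\mathcal E^s_T(u,v)\le\Lambda$ implies $\mathcal E_T^s(u,v)\ge f_\lambda(s,m(v))-\delta$.

*Proof. Gluing.* The invertible transformations
$$(u,v)\mapsto\big(u-vp-\tfrac12(p\cdot\xi)p+\omega\xi^\perp+c,\ \ v+p\cdot\xi+c_0\big)\tag{4}$$
preserve $\varepsilon$ and $\nabla^2v$. On a connected set they act transitively on the pairs with $\varepsilon=\nabla^2v=0$. Hence capped pairs can be concatenated, and the quantities $T$, $Tm(v)$ and $T\mathcal E^s_T$ add.

Let $d(s,m)$ be the infimum over all capped pairs with $m(v)=m$. A capped pair is affine near its ends, and $m(v)$ depends only on these affine maps. So, by density, smooth capped pairs give the same infimum.

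Take $\chi$ rising from $0$ to $1$ inside $(0,1)$. The pair $\chi(\xi_1)(-\frac12(m\cdot\xi)m,\ m\cdot\xi)$ on $S_1$ shows that $d$ is locally bounded. Concatenation shows that $d$ is midpoint convex in $m$, hence convex. It also shows that the upper limit in (2) is at most $d$. By the triangle inequality, $\sqrt{\mathcal E_T^s(u,v)}$ is Lipschitz in $s$, uniformly in $T,u,v$. Thus $d$ is continuous.

*Cutting.* Let $\mathcal E_T^s(u,v)\le\Lambda$, so that $\int|\varepsilon|^2+|\nabla^2v|^2\le CT$. Among the first $\lceil T^{3/4}\rceil$ unit squares, choose one on which this integral is at most $CT^{1/4}$.

On that square, use (4) to make $v$, $\nabla v$, $u$ and $\operatorname{skew}\nabla u$ have mean zero. The Poincaré, Sobolev and Korn inequalities give
$$\|v\|_{H^2}^2\le CT^{1/4},\qquad\|u\|_{H^1}^2\le CT^{1/2}.$$
Multiply $u$ and $v$ by a cut-off that is $0$ near the left side of the square and $1$ near its right side. Undo (4) and discard everything to the left. Do the same at the other end.

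We obtain a capped pair of length $T'=T-O(T^{3/4})$, with mean $m'$ and energy $\mathcal E'$ satisfying
$$T'\mathcal E'\le T\mathcal E_T^s(u,v)+CT^{1/2},\qquad|T'm'-Tm(v)|\le CT^{7/8}.$$
The second bound is Cauchy–Schwarz on the altered part. Since $|m(v)|\le C$ and $d$ is locally uniformly continuous, (3) of the lemma holds with $d$ in place of $f_\lambda$. Therefore the limit (2) exists and equals $d$.

Finally, let $\nabla^2v=M$ be constant with $\det M=K(s)$. By Saint-Venant's theorem some $u$ makes the first term of $\mathcal E^s_T$ vanish. Convexity and Lemma 5 give $f_\lambda\le f_\infty$. ∎

## 3. Compactness and the lower bound

Let $E_h(y_h)\le C$ and $F=\nabla y_hP^{-1}$.

### Rotations

Tile the mid-surface by congruent rectangles with sides in $[h,2h]$. For each node $x_i$, let $C_i$ be the union of the adjacent rectangles, times $hI$. On $C_i$ we have $P=P(x_i,0)+O(h)$, and $P(x_i,0)$ is diagonal and close to $\mathrm{Id}$. Rigidity on the box $P(x_i,0)C_i$ gives $R_i\in SO(3)$ with
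$$\int_{C_i}|F-R_i|^2\le C\int_{C_i}\big(\operatorname{dist}^2(F,SO(3))+h^2\big).$$

Let $\tilde R$ be the bilinear interpolant of the $R_i$. On each rectangle let $R^\circ$ be the value $R_i$ at its lower left corner. For an interval $J$, let $E_h(J)$ be the part of $E_h(y_h)$ with $x_1\in J$, and put
$$\mu_h(J)=E_h(J)+\frac1{wh}\int_{J\times wI\times hI}\frac{|F-R^\circ|^2+|\tilde R-R^\circ|^2}{h^2}+|\nabla\tilde R|^2 .$$
Comparing neighbouring $R_i$ on the overlaps of their boxes gives
$$\mu_h((0,L))\le C(1+E_h(y_h)).\tag{5}$$

In the variables $(x_1,x_2/w)$, the field $\tilde R$ is bounded in $H^1$, and its derivative in the second variable tends to zero. A subsequence therefore converges weakly to some $R\in H^1((0,L);SO(3))$, and $y_h\to R$.

Let $k_h,\kappa_h,\tau_h$ be the $x_2$-averages of the entries $21$, $31$, $32$ of $\tilde R^T\partial_1\tilde R$. They converge weakly in $L^2(0,L)$ to the same entries of $R^TR'$. Put $m_h=(\kappa_h,\tau_h)$ and let $m_R$ be its limit.

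### Blow-up at the scale of the width

**Lemma 7.** Fix $T$ and $\Lambda$. Let $J_h=(s_h,s_h+wT)$ satisfy $s_h\to s$ and $\mu_h(J_h)\le\Lambda|J_h|$. Along a subsequence there are $v\in H^2(S_T)$ and a symmetric field $e\in L^2(S_T)$ such that the means of $m_h$ and $k_h$ over $J_h$ tend to $m(v)$ and $k(s)$, and
$$\lambda^{-1}\operatorname{cc}e=K(s)-\det\nabla^2v\qquad(1/\infty=0),\tag{6}$$
$$\liminf\frac{E_h(J_h)}{|J_h|}\ge\frac1T\int_{S_T}Q(e)+q(\nabla^2v-B(s)).\tag{7}$$

*Proof.* Use the variables $\xi=(x_1-s_h,x_2)/w$ and $t=x_3/h$. Write $k,K,B$ for the values at $s$.

By Poincaré's inequality, after a constant rotation of $y_h$, the fields $(\tilde R-\mathrm{Id})/w$ are bounded in $H^1(S_T)$. Let $A$ be a weak limit. Since $h/w\to0$, also $(R^\circ-\mathrm{Id})/w\to A$ strongly in $L^2$, so $A$ is skew. Moreover
$$\tilde R^T\partial_{x_1}\tilde R\rightharpoonup\partial_1A.\tag{8}$$

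The fields $G_h=(R^{\circ T}F-\mathrm{Id})/h$ have a weak $L^2$ limit $G$. With $P_0=\operatorname{diag}(\varrho,1,1)$ we have $P=P_0-htB^*+o(h)$ uniformly. Hence, in $L^2$,
$$\nabla y_h=R^\circ\big(P_0+h(G_h-tB^*)+o(h)\big).\tag{9}$$
For $\alpha=1,2$, pass to the distributional limit in the identity $\partial_t(h^{-1}\partial_{x_\alpha}y_h)=\partial_{\xi_\alpha}(w^{-1}\partial_{x_3}y_h)$. This gives
$$\partial_t(G-tB^*)e_\alpha=\partial_\alpha Ae_3.\tag{10}$$

Write $r_h=\int_Iy_h\,dt=\text{const}+w(\xi,0)+w^2U_h(\xi)$, where $U_h$ has mean zero. By (9), $U_h\to U$ strongly in $H^1$, and $\nabla U$ consists of the first two columns of $A-k\xi_2\,e_1\otimes e_1$. Thus $U\in H^2$. With $v=U_3$,
$$\partial_1U_1=-k\xi_2,\quad\partial_2U_1=-A_{21},\quad\partial_2U_2=0,\quad\partial_\alpha v=A_{3\alpha}.$$
In particular $\partial_1A_{21}=k$, and (8) proves the claim about the means.

By (10), the symmetric part of the upper $2\times2$ block of $G$ is $e-t(\nabla^2v-B)$ for some $e=e(\xi)$. Let $\chi_h$ be the indicator of $\{|G_h|\le h^{-1/2}\}$. Then $\chi_hG_h\rightharpoonup G$ and
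$$h^{-2}W(F)\ge Q_3(\chi_hG_h)-o(1)|G_h|^2 .$$
Weak lower semicontinuity gives (7).

To prove (6), compute the metric of $r_h$ in two ways. By (9) and by the definition of $U_h$,
$$a+2he_h=\mathrm{Id}+2w\operatorname{sym}\nabla(U_{h,1},U_{h,2})+w^2\nabla U_h^T\nabla U_h,$$
where $e_h\rightharpoonup e$ in $L^1$. Apply $\operatorname{cc}$ in $\xi$, which removes the symmetric gradient, and divide by $2w^2$. In the limit,
$$k^2-K+\lambda^{-1}\operatorname{cc}e=-\sum_{i=1}^3\det\nabla^2U_i=k^2-\det\nabla^2v.\qquad∎$$

### Proof of Theorem 1, parts 1 and 2

For part 2, first pass to a subsequence attaining the lower limit, which we may assume finite.

Fix $\Lambda\ge1$ and $\delta>0$. If $\lambda<\infty$, choose $T$ by part 3 of Lemma 6. By (6) and Saint-Venant's theorem, the right side of (7) equals $\mathcal E_T^s(u,v)$ for some $u$, and it is at most $\Lambda$. If $\lambda=\infty$, take $T=1$. Then $\det\nabla^2v=K(s)$ and Lemma 5 applies. In both cases the right side of (7) is at least $f_\lambda(s,m(v))-\delta$.

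Divide $(0,L)$ into intervals of length $wT$ and one remainder. Call such an interval $J$ *good* if $\mu_h(J)\le\Lambda|J|$. Let $m_J,k_J$ be the means of $m_h,k_h$ over $J$. Arguing by contradiction with Lemma 7, we find that for small $h$ every good interval satisfies
$$E_h(J)\ge\int_Jf_\lambda(x_1,m_J)\,dx_1-2\delta|J|,\qquad\sup_J|k_J-k|\le\delta .$$
By (5), the other intervals have total length at most $C/\Lambda+wT$.

Let $\hat m_h$ equal $m_J$ on good intervals and $0$ elsewhere, and let $\hat m$ be a weak $L^2$ limit. Since $m_h$ and $k_h$ are bounded in $L^2$,
$$\|\hat m-m_R\|_{L^1}\le C\Lambda^{-1/2},\qquad\|(R^TR')_{21}-k\|_{L^1}\le\delta L+C\Lambda^{-1/2}.$$
By convexity,
$$\int_0^Lf_\lambda(x_1,\hat m)\le\liminf E_h(y_h)+2\delta L+C/\Lambda .$$
Let $\Lambda\to\infty$ and $\delta\to0$. We obtain $R\in\mathcal A$, and Fatou's lemma gives the lower bound. ∎

### Proof of Proposition 4

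Fix a small $w$ and let $h\to0$ with $E_h(y_h)\le1/w$. Estimate (5) still holds. Along a subsequence, $\tilde R$ converges weakly in $H^1$ to the frame of an $H^2$ isometric immersion of $a$.

An $H^2$ isometric immersion of a smooth metric of positive curvature is smooth in the interior [HV]. Its second fundamental form $\mathrm{II}$ is therefore definite, with one sign throughout. The weak limit of $\kappa_h$ is the $x_2$-average of $\mathrm{II}_{11}/\varrho$, so it has one sign.

Consequently there is $h_0(w)$ such that, whenever $h\le h_0(w)$ and $E_h\le1/w$, the primitive of $\kappa_h$ is uniformly within $w$ of a monotone function. Letting $w\to0$ shows that the primitive of $\kappa$ is monotone. ∎

## 4. Recovery sequences

**Lemma 8.** Let $r_h$ be smooth maps of the mid-surface with $|\nabla^2r_h|\le C$ and
$$\nabla r_h^T\nabla r_h=a+2he_h,\qquad h\|e_h\|_\infty\to0.$$
Let $n_h$ be the normal, $Z_h=(\nabla r_h|n_h)$ and $\mathrm{II}_h=n_h\cdot\nabla^2r_h$. Let $\bar e_h,M_h$ be uniformly bounded symmetric fields with gradients $O(1/w)$. Suppose that $e_h-\bar e_h$ and $\mathrm{II}_h-M_h$ tend to zero in mean square. Then there are $y_h$ with $\|\nabla y_h-Z_h\|_\infty\to0$ and
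$$E_h(y_h)=\frac1w\int_{(0,L)\times wI}Q(\bar e_h)+q(M_h-B)+o(1).$$

*Proof.* Put
$$y_h=r_h+x_3n_h+Z_h\big(hx_3\mathcal D(\bar e_h)-\tfrac12x_3^2\mathcal D(M_h-B)\big).$$
With $t=x_3/h$, and since $h^2/w=o(h)$, we have uniformly
$$\frac{\nabla y_h^T\nabla y_h-g}{2h}=\big(e_h-t(\mathrm{II}_h-B)\big)^*+\operatorname{sym}\big(\mathcal D(\bar e_h-t(M_h-B))\otimes e_3\big)+o(1).$$
The matrix $F=\nabla y_hP^{-1}$ has positive determinant, and $F^TF\to\mathrm{Id}$ uniformly. Expand $W(F)=W(\sqrt{F^TF})$ and integrate in $t$. ∎

Let $E^+(R)$ be the infimum of $\limsup E_h(y_h)$ over $y_h\to R$. By a diagonal argument it is attained, and $E^+$ is lower semicontinuous in $L^2$. We must show that $E^+\le\mathcal F_\lambda$.

For fixed $R(0)$, weak $L^2$ convergence of $m_R$ implies uniform convergence of $R$. Since $f_\lambda$ is continuous with quadratic growth, we may assume that $m_R$ is piecewise constant.

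### The case $\lambda<\infty$

Refine the partition. By Lemma 6, on each of its intervals there is a smooth capped pair with $m(v)=m_R$ and $\mathcal E_T^s(u,v)\le f_\lambda(s,m_R)+\delta$ for all $s$ in that interval.

By (4) we may assume $(u,v)=0$ near $\xi_1=0$. Near $\xi_1=T$ we then have
$$\nabla v=p:=Tm_R,\qquad\nabla u=-\tfrac12p\otimes p+N,$$
with $N$ constant and skew.

Divide the interval into blocks $(s,s+wT)$. On a block let $\Phi$ be the planar strip with metric $\operatorname{diag}((1-kx_2)^2,1)$, normalized by $\Phi(s,0)=0$ and $\nabla\Phi(s,0)=\mathrm{Id}$. As a function of $\xi$, it satisfies $\Phi=w\xi+O(w^2)$ with all derivatives.

Consider the rotation
$$\mathcal O=\exp\big(w(e_3\otimes p-p\otimes e_3)+w^2N^*\big).$$
Near the right end, its upper block is $\mathrm{Id}+w^2\nabla u+O(w^3)$, and $\mathcal O_{3\alpha}=wp_\alpha+O(w^3)$. So there $(\Phi+w^3u,w^2v)$ differs from a translate of $\mathcal O(\Phi,0)$ by $(O(w^4),O(w^3))$.

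Remove this difference with a cut-off. We obtain
$$r=(\Phi+w^3u_h,\ w^2v_h),\qquad\|(u_h,v_h)-(u,v)\|_{C^2}=O(w),$$
which is exactly a rigid image of the planar strip near both ends. Its fundamental forms are
$$\nabla r^T\nabla r=a+2w^2\big(\varepsilon(u,v)+\tfrac12K\xi_2^2\,e_1\otimes e_1\big)+O(w^3),\qquad\mathrm{II}=\nabla^2v+O(w).$$

Join the blocks by rigid motions, starting from $R(0)$. Use the planar strip on the finitely many remainders, which have length $O(w)$. The frames at successive block ends satisfy
$$R_{j+1}=R_j\big(\mathrm{Id}+wT\,(R^TR')(s_j)+O(w^2)\big).$$
Hence $Z_h\to R$ uniformly. Lemma 8 gives $E^+(R)\le\mathcal F_\lambda(R)+\delta L$.

### The case $\lambda=\infty$

It suffices to prove, for piecewise constant $(\kappa,\tau)$ with $\kappa\ne0$, that
$$E^+(R)\le\int_0^Lq(M-B),\qquad M=\begin{pmatrix}\kappa&\tau\\\tau&\gamma\end{pmatrix},\quad\gamma=\frac{K(x_1)+\tau^2}{\kappa}.\tag{11}$$
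Indeed, matrices with $M_{11}\neq0$ are dense in every level set of the determinant. Given $m$ and $s$, Lemma 5 therefore provides two constant pairs $(\kappa_i,\tau_i)$ with $\kappa_i\ne0$, and weights, whose mean is within $\delta$ of $m$. Their mean energy in (11) is within $\delta$ of $f_\infty(x_1,m)$ for $x_1$ near $s$. Take a finite cover, alternate the two pairs rapidly, and use the lower semicontinuity of $E^+$.

**Under (A).** Smooth $M$ within distance $w$ of its jumps, so that its $j$-th derivatives there are $O(w^{-j})$. Let $(d_1|d_2|d_3)$ be the corresponding solution of (1), and let $c'=d_1$. Put
$$r_h=c+x_2d_2+\tfrac12\gamma x_2^2d_3-\tfrac16\gamma x_2^3(\tau d_1+\gamma d_2).$$
Away from the jumps, differentiation gives
$$\nabla r_h^T\nabla r_h=\operatorname{diag}\big((1-kx_2)^2-x_2^2\det M,\ 1\big)+O(w^3)=a+O(w^3),$$
and $\mathrm{II}_h=M+O(w)$. Near the jumps,
$$\partial_1r_h=(1-kx_2)d_1+O(w)d_3+O(w^2),\qquad\partial_2r_h=d_2+O(w)d_3+O(w^2),$$
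so the metric is $a+O(w^2)$. The second derivatives are bounded everywhere. The mean square of $e_h$ is thus $O(w^5/h^2)\to0$, and Lemma 8 with $\bar e_h=0$ gives (11).

Under (B) and (C) we construct smooth exact isometric immersions of $a$, defined near the midline, whose second fundamental forms on the midline approximate $M$ in $L^2$. Lemma 8 with $e_h=0$, and lower semicontinuity, then give (11).

**Under (B).** We use the classical developable construction, as in [FHMP2]. Approximate $\kappa$ and $\tau/\kappa$ boundedly and a.e. by smooth functions $\tilde\kappa$ and $\eta$. Let $(d_i)$ solve (1) with the data $(\tilde\kappa,\tilde\kappa\eta)$, let $c'=d_1$, and put
$$X(x_1,\rho)=c+\rho(d_2-\eta d_1).$$
Since $(d_2-\eta d_1)'=-(k+\eta')d_1-\eta kd_2$, the metric of $X$ does not depend on $\tilde\kappa$. For $\tilde\kappa=0$ and small $\rho$, the map $X$ is a reparametrization of the planar strip that fixes the midline.

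Undoing this reparametrization turns $X$ into an isometric immersion of $a$. Its normal $d_3$ is constant along the rulings. Hence $\mathrm{II}=\tilde\kappa\,(1,\eta)\otimes(1,\eta)$ on the midline.

**Under (C).** Near the midline, the Gauss–Codazzi equations for $(\mathsf L,\mathsf M,\mathsf N)=(\mathrm{II}_{11},\mathrm{II}_{12},\mathrm{II}_{22})$ read
$$\mathsf{LN}-\mathsf M^2=-H^2,\qquad\partial_2\mathsf L-\partial_1\mathsf M=\ell_1,\qquad\partial_2\mathsf M-\partial_1\mathsf N=\ell_2 .$$
Here $H>0$ is smooth and the $\ell_i$ are linear in $\mathrm{II}$.

Where $\mathsf L\neq0$, eliminating $\mathsf N$ gives a strictly hyperbolic quasilinear system with time variable $x_2$ and eigenvalues $(\mathsf M\pm H)/\mathsf L$. For such systems, smooth Cauchy data have unique local smooth solutions [CH, Ch. V]. So smooth midline data $(\kappa,\tau)$ with $\kappa\ne0$ extend uniquely. It remains to let $\kappa$ change sign.

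At a jump $x_0$ where $\kappa$ changes sign, eliminate $\mathsf L$ instead and use $x_1$ as time. Prescribe $\mathsf N=1$ and $\mathsf M=H(x_0,0)+\sigma x_2$ on $\{x_1=x_0\}$. At $(x_0,0)$ we then have $\mathsf L=0$ and
$$\partial_2\mathsf L=2H\sigma+O(1),\qquad\partial_1\mathsf M=2H\sigma+O(1),\qquad\partial_1\mathsf L=4H^2\sigma+O(1),$$
where the $O(1)$ terms do not depend on $\sigma$. Choose $\sigma$ so that $\mathsf L$ crosses zero in the required direction.

Use the midline values of this solution on a short interval around $x_0$. Join them to the constant data on either side, keeping $\kappa\ne0$, over intervals so short that the $L^2$ error in $M$ is small. Smooth the other jumps directly. By uniqueness, the local solutions patch together near the midline. Bonnet's theorem gives the immersion.

This completes the proof of Theorem 1. ∎

## 5. The closed formula

Assume the hypotheses of Theorem 2 and put $Y=12(1-\nu^2)$. Then $Q(e)\ge Ye_{11}^2$, with equality for multiples of $\operatorname{diag}(1,-\nu)$. For $z\in\nu+H_0^2(I)$ define
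$$\mathcal L(z;\kappa,\tau)=\int_I\kappa^2(1-z^2)+2\tau^2(1-z)-\frac{(z'')^2}{Y\lambda^2}.$$
The unique maximizer $z_{\kappa,\tau}$ depends continuously on $(\kappa,\tau)$ and solves
$$z''''+Y\lambda^2(\kappa^2z+\tau^2)=0.\tag{12}$$
For $\kappa\neq0$ it equals $\nu-(\nu+\tau^2/\kappa^2)\theta$, where $\theta''''+4b^4\theta=4b^4$ and $\theta\in H^2_0(I)$. Explicitly, with $\sigma=b(\xi_2+\frac12)$ and $\bar\sigma=b-\sigma$,
$$\theta=1-X(\sigma)-X(\bar\sigma),\qquad X(\sigma)=\frac{\sin\sigma\cosh\bar\sigma+\cos\sigma\sinh\bar\sigma}{\Delta},\qquad\Delta=\sinh b+\sin b.\tag{13}$$
The maximum of $\mathcal L$ is $\mathcal L(\nu;\kappa,\tau)+(\nu\kappa^2+\tau^2)\int_I(\nu-z_{\kappa,\tau})$. Since $\int_0^bX\,d\sigma=(\cosh b-\cos b)/\Delta$, it equals $F_\lambda(\kappa,\tau)$.

The following inequality is proved in Section 6.

**Proposition 9.** Let $z=z_{\kappa,\tau}$ for some $\kappa,\tau$, and suppose $\int_Iz^2\le1$. Then for all real $\psi\in H^2(I)$ and $\omega\in\mathbb R$,
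$$\mathcal J(\psi):=\int_I(\psi'')^2+\omega^4\psi^2+2\omega^2\big[(1-z)(\psi')^2-z\psi\psi''\big]\ge0 .$$

### Proof of Theorem 2

*Upper bound.* Let $z=z_{\kappa,\tau}$. Choose $v$ and $\varepsilon$ with
$$\nabla^2v=\begin{pmatrix}\kappa&\tau\\\tau&-\kappa z\end{pmatrix},\qquad\varepsilon=-\frac{z''}{Y\lambda^2}\operatorname{diag}(1,-\nu).$$
By (12), $\operatorname{cc}\varepsilon=-\det\nabla^2v$. Hence $\varepsilon=\varepsilon(u,v)$ for some $u$. Integration by parts gives $\int_I(z-\nu)\det\nabla^2v=\int_I(z'')^2/(Y\lambda^2)$, so this pair has energy $\mathcal L(z;\kappa,\tau)=F_\lambda(\kappa,\tau)$. Since $f_\lambda$ is convex and $F_\lambda$ is even in $\kappa$,
$$f_\lambda(\kappa,\tau)\le F_\lambda^{**}(\kappa,\tau)\le\inf_{\kappa'\ge|\kappa|}F_\lambda(\kappa',\tau).\tag{14}$$

*Lower bound.* Let $z$ be any function covered by Proposition 9, possibly for other parameters. Take a smooth capped pair with $m(v)=(\kappa,\tau)$. The fields $\varepsilon$ and $\nabla^2v$ extend smoothly and periodically in $\xi_1$. Denote the $\xi_1$-average by $\langle\cdot\rangle$. Then $\langle\varepsilon_{11}\rangle''=-\langle\det\nabla^2v\rangle$. Testing this with $z-\nu$ gives
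$$\mathcal E_T(u,v)\ge\int_I\big\langle|\nabla^2v|^2+2z\det\nabla^2v\big\rangle+\int_IY\lambda^2\langle\varepsilon_{11}\rangle^2+2z''\langle\varepsilon_{11}\rangle .$$
The last integral is at least $-\int_I(z'')^2/(Y\lambda^2)$.

In the first integral, expand $\nabla^2v$ in a Fourier series in $\xi_1$. The rows of $\nabla^2v$ are curl free. So each nonzero mode has the form $\nabla^2(\psi(\xi_2)e^{i\omega\xi_1})$, and it contributes $\mathcal J(\operatorname{Re}\psi)+\mathcal J(\operatorname{Im}\psi)\ge0$. The zero mode has entries $\kappa$, $\tau$ and some $\gamma(\xi_2)$, and
$$\kappa^2+2\tau^2+\gamma^2+2z(\kappa\gamma-\tau^2)\ge\kappa^2(1-z^2)+2\tau^2(1-z).$$
By Lemma 6 we conclude that
$$f_\lambda(\kappa,\tau)\ge\mathcal L(z;\kappa,\tau).\tag{15}$$

If $\|z_{\kappa,\tau}\|_{L^2}\le1$, put $\kappa_*=|\kappa|$. Otherwise, note that comparison with $z\equiv\nu$ gives $\|z_{\kappa',\tau}\|_{L^2}\le\nu+2\tau^2/\kappa'^2$ for every $\kappa'>0$. So there is $\kappa_*>|\kappa|$ with $\|z_{\kappa_*,\tau}\|_{L^2}=1$. In both cases
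$$f_\lambda(\kappa,\tau)\ge\mathcal L(z_{\kappa_*,\tau};\kappa,\tau)=\mathcal L(z_{\kappa_*,\tau};\kappa_*,\tau)=F_\lambda(\kappa_*,\tau).$$
Thus equality holds throughout (14), and the infimum is attained. ∎

### Proof of Corollary 3

Let $f^0$ be the density of Theorem 2. By (2), the natural twist changes it to
$$f^0(\kappa,\tau)-4(1-\nu)\tau_0\tau+2(1-\nu)\tau_0^2 .$$
We have $z_{0,\tau}=\nu-c(1-4\xi_2^2)^2$ with $c=(1-\nu^2)\lambda^2\tau^2/32$. Therefore $\int_I z_{0,\tau}^2\le1$ exactly when $c\le c_*$. Write this condition as $|\tau|\le\tau_c$. In that range
$$f^0(0,\tau)=F_\lambda(0,\tau)=2(1-\nu)\tau^2+(1-\nu^2)\lambda^2\tau^4/60 .$$
For $|\tau|<\tau_c$, inequality (15) shows that $\kappa=0$ is the only minimizer of $f^0(\cdot,\tau)$. For $|\tau|>\tau_c$, the preceding proof shows that $f^0(\cdot,\tau)$ is minimal on an interval $[-\kappa_*,\kappa_*]$ with $\kappa_*>0$.

The convex function $f^0(0,\cdot)$ lies below $F_\lambda(0,\cdot)$ and touches it at $\tau_c$. Its derivative there is thus $4\tau_c(1-\nu+8c_*/15)$. Comparing this with $4(1-\nu)|\tau_0|$ gives the two cases. ∎

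## 6. Proof of the stability inequality

Put $x=1+2\xi_2\in(0,2)$. This only rescales $\omega$ and multiplies $\mathcal J$ by a positive constant. Put $\zeta=-z$ and
$$\Theta(x)=x^2(2-x)^2,\qquad\int_0^1\Theta=\tfrac8{15},\qquad\int_0^1\Theta^2=\tfrac{128}{315}.$$
Then $\zeta=c\theta-\nu$ with $c\ge0$. Here $\theta$ is given by (13) if $\kappa\ne0$, and $\theta=\Theta$ if $\kappa=0$. The function $\zeta$ is symmetric about $x=1$, and $\int_0^1\zeta^2\le1$. Let $U=\max\zeta$.

**Lemma 10.** We have $\theta\ge0$. If $U>1$, there is $x_*\in(0,1]$ such that:

- (a) $\zeta$ increases from $-\nu$ to $U$ on $[0,x_*]$, and $\zeta\ge\frac12$ on $[x_*,1]$;
- (b) $\zeta(x)\ge(U+\frac12)\Theta(x/x_*)-\frac12$ on $[0,x_*]$;
- (c) $\int_0^x(1-\zeta^2)\ge0$ for all $x\in[0,1]$;
- (d) $U<2$.

*Proof.* If $\kappa=0$, take $x_*=1$; then $\theta\ge0$, (a) and (b) are immediate. In Steps 1–3 let $\kappa\neq0$. Dots denote derivatives in $\sigma=bx/2\in[0,b/2]$.

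*Step 1: the first maximum.* Let $r=b/2-\sigma$ and
$$Z=\sinh\big((1+i)b/2\big)\,\overline{\sinh((1+i)r)} .$$
From (13),
$$\dot\theta=\frac2\Delta(\sin\sigma\sinh\bar\sigma-\sin\bar\sigma\sinh\sigma)=\frac4\Delta\operatorname{Im}Z,\qquad\dddot\theta=-\frac8\Delta\operatorname{Re}Z .$$
The argument of $Z$ starts at $0$ and has derivative $(\sinh2r-\sin2r)/(\cosh2r-\cos2r)>0$. Let $x_*\le1$ be the first positive critical point of $\theta$. Then $\theta$ increases on $[0,x_*]$. At $x_*$, either $Z=0$ or $\arg Z=\pi$. Hence $\theta'''(x_*)\ge0$.

Let $\delta=\theta-1$. The quantity $\dot\delta\dddot\delta-\frac12\ddot\delta^2+2\delta^2$ is constant. The quantity $\ddot\delta^2+4\delta^2$ is a positive multiple of $\cosh2r+\cos2r$, so it decreases strictly. Thus $|\delta|$ decreases along the successive critical points in $[0,1]$.

The first critical point is $x=0$, where $\delta=-1$. So $\theta\ge0$. If $x_*<1$, the next critical value of $\delta$ is smaller than $\delta(x_*)$ and has smaller modulus, which forces $\delta(x_*)>0$. In all cases $x_*$ is a global maximum point.

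*Step 2: proof of (b).* Let $D=\theta-\theta(x_*)\Theta(\cdot/x_*)$. Both $D$ and $D'$ vanish at $0$ and at $x_*$. The fifth derivative of $D$ is a negative multiple of $\theta'$, so $D'''$ is concave on $[0,x_*]$. Also $D'''(x_*)\ge0$.

Hence $D'''$ changes sign at most once, from negative to positive, and $\{D''<0\}$ is an interval. So $D$ is convex, then concave, then convex. The boundary conditions give $D\ge0$ on the outer pieces, and concavity gives it on the middle piece. Since $\nu\le\frac12$ and $\Theta\le1$, (b) follows.

*Step 3: the case $x_*<1$.* The function $\sin\sigma/\sinh\sigma$ decreases on $(0,\pi)$. Beyond $\pi$ it is at most $1/\sinh2\pi<\sin3/\sinh3$. The formula for $\dot\theta$ therefore gives $\sigma_*:=bx_*/2>3$, and so $b>6$. We have
$$X(\sigma)=\frac{e^{b}}{2\Delta}\,e^{-\sigma}(\cos\sigma+\sin\sigma)+\frac{e^{-\bar\sigma}(\sin\sigma-\cos\sigma)}{2\Delta},\qquad0.99<\frac{e^b}{2\Delta}<1.01,\qquad\Delta>200 .$$
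This gives three estimates.

- If $\sigma,\bar\sigma\ge3$, then $|X(\sigma)|\le1.5e^{-\sigma}$, and $X(\sigma)\le0$ when also $\sigma\le5$. So on $[\sigma_*,b/2]$,
$$|\delta|\le3e^{-3}<0.15,\qquad-\sigma\delta\le15e^{-5}<0.11 .$$
- The negative part of $e^{-\sigma}(\cos\sigma+\sin\sigma)$ has integral $e^{-3\pi/4}/(\sqrt2(1-e^{-\pi}))<0.071$ over $(0,\infty)$. Hence $\int_0^{b/2}\delta^+d\sigma\le\int_0^bX^-d\sigma<0.08$.
- We have $X(1.4)>0.28$ and $|X(b-1.4)|<0.02$. By monotonicity, $-1\le\delta\le-0.2$ for $\sigma\le1.4$.

The first estimate gives $\theta\ge\frac23\theta(x_*)$ on $[x_*,1]$. There $\zeta\ge(2U-\nu)/3\ge\frac12$, which completes (a).

Write $\zeta=c(N+\delta)$ with $N=1-\nu/c$. From $1.15c>1+\nu$ we get $0.6\le N\le1$. Put
$$G=N-(N+\delta)^2/N=-\delta(2+\delta/N).$$
Then $G\ge\frac13$ for $\sigma\le1.4$, and $-2.25\,\delta^+\le G\le-2\delta$ everywhere. So for $\sigma\ge\sigma_*$,
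$$\int_0^\sigma G\ge\frac{1.4}3-0.18>0.22\ge\sigma G(\sigma).$$
Equivalently, $\zeta(x)^2\ge\frac1x\int_0^x\zeta^2$ on $[x_*,1]$. The running mean of $\zeta^2$ is thus nondecreasing there, and at $x=1$ it is at most $1$. This proves (c) for $x\ge x_*$.

*Step 4: conclusion.* In all cases (c) now holds at $x_*$; if $x_*=1$ it is the hypothesis. On $(0,x_*)$ the function $1-\zeta^2$ changes sign once, from positive to negative. So (c) also holds for $x\le x_*$.

If $U\ge2$, then by (b) the mean of $\zeta^2$ on $(0,x_*)$ is at least
$$\int_0^1(\tfrac52\Theta-\tfrac12)^2-\tfrac14=\tfrac{76}{63}>1 .$$
This contradicts (c) and proves (d). ∎

If $U\le1$, then $|\zeta|\le1$ and the integrand of $\mathcal J$ is pointwise nonnegative. From now on let $U>1$, and set
$$p=\min\{1+\zeta,\tfrac32\}.$$
By (a) and (d), $p$ is nondecreasing on $[0,1]$, $p\ge\frac12$, and $|\zeta-p|\le1$.

**Lemma 11.** For $0\le t\le x\le1$ and $0\le p_1\le p(t)$,
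$$\int_t^x\big[1-(\zeta-p_1)(\zeta-p(t))\big]\ge0 .$$

*Proof.* Write $p=p(t)$. The expression is affine in $p_1$, so we may take $p_1\in\{0,p\}$. If $p=\frac32$, then $\frac12\le\zeta\le2$ on $[t,1]$ and the integrand is nonnegative.

Otherwise $t<x_*$ and $\zeta(t)=p-1$. The integrand is a concave function of $\zeta\in[p-1,U]$, nonnegative at $\zeta=p-1$. We may assume it is negative at $\zeta=U$. This forces $U>\frac54$, and $U>1+p$ if $p_1=p$. On $(t,x_*)$ the integrand then changes sign once, from positive to negative. So it suffices to treat $x\ge x_*$.

Rescale the variable so that $x_*=1$. By (b),
$$\tfrac74t^2(2-t)^2\le p-\tfrac12\le\min\{1,p^2/2\}.$$
The first bound gives $t\le\frac35$, and then the second gives $t\le\frac25p$. By (c), $\int_t^x(1-\zeta^2)\ge-t$.

If $p_1=0$, the integral is therefore at least $-t+p\int_t^1\zeta$. By (b), $\int_t^1\zeta\ge\int_t^1(\frac74\Theta-\frac12)$. This last function of $t$ is concave and exceeds $0.42$ at $t=0$ and at $t=\frac35$. So the integral is at least $-t+\frac25p\ge0$.

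If $p_1=p$, then $p<U-1<1$. Hence $2\zeta-p$ is negative on $(0,t)$ and positive beyond $x_*$. The integral is at least
$$-t+p\int_0^1(2\zeta-p)\ge-t+p\Big(\tfrac{16}{15}\big(p+\tfrac32\big)-1-p\Big)\ge-t+\tfrac35p\ge0.\qquad∎$$

### Proof of Proposition 9

By density we may take $\psi$ polynomial. Its even and odd parts about $x=1$ decouple in $\mathcal J$. So it suffices to work on $(0,1)$ with $\psi\psi'(1)=0$. Constant $\psi$ are trivial.

Cut $(0,1)$ at the zeros of $\psi\psi'$. On each resulting interval $(x_0,x_1)$ we may assume that $\psi$ is positive and monotone. Also $\psi\psi'=0$ at both endpoints, except possibly at $x_0=0$.

Suppose that on this interval a Lipschitz function $\varphi$ satisfies
$$\varphi'\psi'\le(1+\zeta)(\psi')^2,\qquad[\varphi\psi']_{x_0}^{x_1}\ge0,\qquad\|\zeta\psi-\varphi\|_{L^2}\le\|\psi\|_{L^2}.\tag{16}$$
Integrating by parts,
$$\int(1+\zeta)(\psi')^2+\zeta\psi\psi''\ge\int(\zeta\psi-\varphi)\psi''\ge-\|\psi\|\,\|\psi''\|.$$
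The interval then contributes at least $(\|\psi''\|-\omega^2\|\psi\|)^2\ge0$ to $\mathcal J$. It remains to construct $\varphi$.

*If $\psi$ decreases,* take $\varphi=p\psi$. Since $p'\ge0$, $0\le p\le1+\zeta$ and $|\zeta-p|\le1$, all three conditions hold.

*If $\psi$ increases,* let $\mu=\psi(x_0)\delta_{x_0}+\psi'(t)\,dt$, a positive measure on $[x_0,x_1]$. Put $\tilde p(t)=p(t)$ for $t>0$ and $\tilde p(0)=0$, and define
$$\varphi(x)=\int_{[x_0,x]}\tilde p\,d\mu .$$
Then $\varphi'=p\psi'$, which gives the first condition. The product $\varphi\psi'$ vanishes at both endpoints, which gives the second. Since $\psi(x)=\mu([x_0,x])$,
$$\int_{x_0}^{x_1}\psi^2-(\zeta\psi-\varphi)^2=\iint\bigg(\int_{\max(t,t')}^{x_1}\big[1-(\zeta-\tilde p(t))(\zeta-\tilde p(t'))\big]dx\bigg)d\mu(t)\,d\mu(t').$$
If $t=t'=0$, the inner integral is nonnegative by Lemma 10(c). Otherwise it is nonnegative by Lemma 11, because $\tilde p$ is nonnegative and nondecreasing. This proves (16), and with it Proposition 9. ∎

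## References

- [AN] B. Audoly, S. Neukirch, A one-dimensional model for elastic ribbons: a little stretching makes a big difference, *J. Mech. Phys. Solids* 153 (2021), 104457.
- [CH] R. Courant, D. Hilbert, *Methods of Mathematical Physics*, Vol. II, Interscience, 1962.
- [FHMP1] L. Freddi, P. Hornung, M. G. Mora, R. Paroni, A corrected Sadowsky functional for inextensible elastic ribbons, *J. Elasticity* 123 (2016).
- [FHMP2] L. Freddi, P. Hornung, M. G. Mora, R. Paroni, A variational model for anisotropic and naturally twisted ribbons, *SIAM J. Math. Anal.* 48 (2016).
- [FJM] G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002).
- [FMP] L. Freddi, M. G. Mora, R. Paroni, Nonlinear thin-walled beams with a rectangular cross-section, Part I, *Math. Models Methods Appl. Sci.* 22 (2012), 1150016.
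- [GB] R. Ghafouri, R. Bruinsma, Helicoid to spiral ribbon transition, *Phys. Rev. Lett.* 94 (2005).
- [GSD] D. Grossman, E. Sharon, H. Diamant, Elasticity and fluctuations of frustrated nanoribbons, *Phys. Rev. Lett.* 116 (2016).
- [HV] P. Hornung, I. Velčić, Regularity of intrinsically convex $W^{2,2}$ surfaces and a derivation of a homogenized bending theory of convex shells, *J. Math. Pures Appl.* 115 (2018).
- [MM] C. Maor, M. G. Mora, Rigorous analysis of shape transitions in frustrated elastic ribbons, arXiv:2503.11779.
- [Sh] N. Shalev, Shape-transition in non-Euclidean ribbons, arXiv:2607.22593.
- [V] I. Velčić, On the general homogenization of von Kármán plate equations from 3D nonlinear elasticity, arXiv preprint, 2013.
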